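\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Beweisende}{\hfill\rule{0.2cm}{0.2cm}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Velocity growth and energy concentrations\\ for the axisymmetric Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the azimuthal vorticity of an axisymmetric 3D Euler flow with swirl is $O((T-t)^{-1})$, then its meridional velocity is $O((T-t)^{-1/2})$. Neither self-similarity nor any bound on the other vorticity components is assumed. It follows that the energy cannot concentrate at time $T$ on a set of Hausdorff dimension less than one. If the whole vorticity obeys the Type I bound, the energy is conserved at time $T$, and atoms remain impossible at the Type II rates $(T-t)^{-\beta}$, $\beta<26/25$. The velocity estimate is local and uniform in the viscosity. For the Navier-Stokes equations it excludes blow-up.

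\medskip\noindent{\bf keywords:} axisymmetric Euler equations, Type I and Type II blow-up, energy concentration, discretely self-similar solution, Navier-Stokes equations
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be open. In $\Omega\times(-1,0)$ we study the system
\begin{equation}\label{eq}
\partial_tv+(v\cdot\nabla)v=-\nabla p+\nu\Delta v,\qquad \nabla\cdot v=0,
\end{equation}
where $t=0$ is the possible blow-up time. Our main concern is the Euler case $\nu=0$. By the criterion of Beale, Kato and Majda \cite{bkm}, the time integral of $\|\omega(t)\|_{L^\infty}$, $\omega=\nabla\times v$, diverges at a singularity. The borderline power is the one in the Type I condition
\begin{equation}\label{typeI}
\sup_{t\in(-1,0)}(-t)\|\nabla v(t)\|_{L^\infty}<+\infty .
\end{equation}
Axisymmetric Euler flows are now known to develop singularities. There are examples with H\"older continuous vorticity growing at the Type I rate \cite{elg,egm,shk}, and examples with smooth data and swirl \cite{swz}. One would like to know how strong a singularity can be, and whether it can carry energy.

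Chae and Wolf \cite{cw1} proved that under \eqref{typeI} the energy does not concentrate into atoms at $t=0$. They deduced that there is no discretely self-similar blow-up in the energy conserving scale, and they left open the concentration on sets of positive Hausdorff dimension. Their proof rests on the scale invariance of \eqref{typeI} and does not apply to faster, Type II, rates. Shvydkoy \cite{shv} and Leslie and Shvydkoy \cite{ls} obtain information on the concentration from bounds on the velocity; for instance, there are no atoms if $v\in L^{5/3}(-1,0;L^\infty)$. However, interpolating \eqref{typeI} with the energy gives only $\|v(t)\|_{L^\infty}\le C(-t)^{-3/5}$, which just misses this class.

For axisymmetric flows, singularities away from the axis were removed in \cite{cw2} for vorticity rates $(-t)^{-\beta}$ with $\beta<2$. Constantin, Ignatova and Vicol \cite{civ1} showed that an exactly self-similar axisymmetric solution with a $C^2$ profile must have a length scale $(-t)^\gamma$ with $\gamma\ge1/2$. We know of no improvement of the exponent $3/5$ on the axis without self-similarity. The purpose of this paper is to lower it to $1/2$, using one component of the vorticity only, and to draw the consequences for the energy.

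\medskip
We write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$, and we assume that $\Omega$ is invariant under rotations about the axis $\{r=0\}$. An axisymmetric field has the form
\[
v=b+v^\theta e_\theta,\qquad b=v^re_r+v^ze_z,\qquad \nabla\times b=\omega^\theta e_\theta ,
\]
with components that depend on $(r,z,t)$ only. We call $b$ the meridional velocity, $v^\theta$ the swirl and $\omega^\theta$ the azimuthal vorticity. By a \emph{solution} we mean a divergence free field $v\in C(\Omega\times[-1,0))$ that satisfies \eqref{eq} in the sense of distributions against divergence free test fields. We set $d(x)=\min\{1,\operatorname{dist}(x,\R^3\setminus\Omega)\}$, so that $d\equiv1$ if $\Omega=\R^3$. Our main result reads as follows.

\begin{thm}\label{thm1}
For every $M>0$ there is a constant $C=C(M)$ with the following property. Let $0\le\nu\le1$, and let $v$ be an axisymmetric solution of \eqref{eq} in $\Omega\times(-1,0)$ such that for all $t\in[-1,0)$
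\begin{align}
&\|v(t)\|_{L^2(\Omega)}+\|rv^\theta(t)\|_{L^\infty(\Omega)}\le M,\label{apriori}\\
&(-t)\|\omega^\theta(t)\|_{L^\infty(\Omega)}\le M.\label{rate}
\end{align}
Then
\begin{equation}\label{main}
|b(x,t)|\le \frac{C}{d(x)^2\sqrt{-t}}\qquad\forall\,(x,t)\in\Omega\times[-1,0).
\end{equation}
\end{thm}

For smooth solutions of the Cauchy problem, \eqref{apriori} is only a condition on the initial data. The condition \eqref{rate} puts no restriction on the derivatives of the swirl, so $\nabla v$ may grow at any rate.

\medskip
We turn to the energy. By a \emph{classical axisymmetric Euler flow} we mean an axisymmetric solution of \eqref{eq} with $\nu=0$ and $\Omega=\R^3$ such that, for some $\varepsilon>0$,
\[
v\in C([-1,0);L^2(\R^3))\cap L^\infty_{loc}([-1,0);C^{1,\varepsilon}(\R^3)),\qquad rv^\theta(-1)\in L^\infty(\R^3).
\]
As in \cite{cw1}, $\mathcal M_{|v|^2}(0)$ denotes the set of weak-$*$ limits of the measures $|v(t_k)|^2dx$ along sequences $t_k\to0^-$.

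\begin{thm}\label{thm2}
Let $v$ be a classical axisymmetric Euler flow.
\begin{itemize}
\item[(i)] If $\sup_{t}(-t)\|\omega^\theta(t)\|_{L^\infty}<+\infty$, then every $\sigma_0\in\mathcal M_{|v|^2}(0)$ satisfies
\begin{equation}\label{frost}
\sigma_0(B(x,\rho))\le C\rho\log(2+1/\rho)\qquad\forall\,x\in\R^3,\ \rho>0 .
\end{equation}
In particular, $\sigma_0$ vanishes on all Borel sets of Hausdorff dimension less than one.
\item[(ii)] If $\sup_{t}(-t)\|\omega(t)\|_{L^\infty}<+\infty$, then $v(t)$ converges strongly in $L^2(\R^3)$ as $t\to0^-$. Thus the energy is conserved at $t=0$, and it concentrates on no set of Lebesgue measure zero.
\end{itemize}
\end{thm}

Part (ii) answers the question of \cite{cw1} for classical axisymmetric flows. The next theorem goes beyond the Type I rate by a power of $-t$.

\begin{thm}\label{thm3}
Let $v$ be a classical axisymmetric Euler flow with
\begin{equation}\label{typeII}
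\sup_{t\in(-1,0)}(-t)^\beta\|\omega(t)\|_{L^\infty}<+\infty\qquad\text{for some }\ 1<\beta<\frac{26}{25}.
\end{equation}
Then $\|v(t)\|_{L^\infty}\le C(-t)^{2-\frac52\beta}$. As $t\to0^-$, $v(t)$ has a weak limit $v(0)$ in $L^2(\R^3)$, and $|v(t)|^2dx\to|v(0)|^2dx+\mu$ weakly-$*$. The measure $\mu\geq 0$ is supported on the axis, has total mass $\|v(-1)\|_{L^2}^2-\|v(0)\|_{L^2}^2$, and vanishes on all Borel sets of Hausdorff dimension less than
\[
d_\beta=\frac{26-25\beta}{6-5\beta}>0 .
\]
In particular there are no atoms, and the energy is conserved if the velocity becomes unbounded near at most countably many points of the axis.
\end{thm}

Recall that a solution of the Euler equations is discretely self-similar with exponent $\alpha$ if $v(x,t)=\lambda^\alpha v(\lambda x,\lambda^{\alpha+1}t)$ for some $\lambda>1$. Its length scale is $(-t)^\gamma$ with $\gamma=1/(\alpha+1)$. The energy conserving scale treated in \cite{cw1} is $\alpha=3/2$. Theorem \ref{thm1} excludes the whole range $\alpha>1$, that is $\gamma<1/2$, and it does not require the rescaled solutions to converge to a profile.

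\begin{cor}\label{cor1}
Let $v$ be as in Theorem \ref{thm1}, and let $x_0\in\Omega$ and $\alpha>1$. Then
\[
\lim_{\lambda\to0^+}\lambda^\alpha v(x_0+\lambda x,\lambda^{\alpha+1}t)=0\qquad\text{for all $t<0$ and all $x$ off the axis.}
\]
In particular, an axisymmetric discretely self-similar solution with $\alpha>1$ that satisfies \eqref{apriori} and \eqref{rate} near the origin vanishes identically.
\end{cor}

For the axisymmetric Navier-Stokes equations, blow-up with $|v|\le C(-t)^{-1/2}$ was excluded by Chen, Strain, Tsai and Yau \cite{csty}, by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{knss}, and locally by Seregin and \v Sver\'ak \cite{ss}. See Zhang \cite{zha} for a one-sided version. For the Cauchy problem this velocity bound implies \eqref{rate} by parabolic smoothing. The converse is the difficult direction, because \eqref{rate} is compatible with every Euler scaling. Combining Theorem \ref{thm1} with \cite{ss} we obtain the following.

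\begin{cor}\label{cor2}
Let $\nu=1$, and let $v$ be as in Theorem \ref{thm1}. If $v$ is a suitable weak solution in $\Omega\times(-1,0)$, then every point of $\Omega\times\{0\}$ is regular.
\end{cor}

\begin{rem}
Seregin \cite{ser} observed that the swirl disappears under the Euler scaling. He used this to exclude some Type II scenarios for the Navier-Stokes equations under additional scaled bounds, which involve second derivatives. The work closest to Corollary \ref{cor2} is \cite{civ2}, where Constantin, Ignatova and Vicol prove regularity under bounds formulated with a prescribed ``Euler length''. They too pass to ancient limits without swirl, use the transport of $\omega^\theta/r$, and distinguish a finite from a receding axis. Section \ref{sec4} follows this scheme, with a choice of blow-up points as in \cite{knss}. Here no length is prescribed, and our Liouville theorem needs no bound for $\omega^\theta/r$. It uses instead that the superlevel sets of $|\omega^\theta/r|$ keep their volume. This idea is adapted from the end of Section 3 of \cite{cw1}.
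\end{rem}

\begin{rem}
We do not settle the question of \cite{cw1} for flows without symmetry. We also do not know whether the rate in \eqref{main} is attained by an Euler flow, and we do not expect the number $26/25$ to be optimal.
\end{rem}

The plan of the paper is the following. In Section \ref{sec2} we derive a closed equation for $b$ and estimate the mollifications of $b$ without reference to the pressure. Section \ref{sec3} contains a Liouville theorem for ancient flows without swirl. In Section \ref{sec4} a blow-up argument reduces Theorem \ref{thm1} to it. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}, and the corollaries in Section \ref{sec6}. Two auxiliary facts are placed in the appendix.

\section{Local estimates for the meridional velocity}\label{sec2}

Throughout, $c$ denotes absolute constants, and $C$ denotes constants that may depend on the bounds in the hypotheses. We fix an even function $\eta\in C_c^\infty((-1,1))$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. In this section $v$ is an axisymmetric solution of \eqref{eq} with bounded $\nabla\times b$ on compact time intervals.

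\begin{lem}\label{lem21}
Set $S=(v^\theta)^2e_\theta\otimes e_\theta$. The field $b$ is continuous and divergence free. For all $s<t$ and all divergence free $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{beq}
\int (b(t)-b(s))\cdot\varphi\,dx=\int_s^t\!\!\int\Big((b\otimes b+S):\nabla\varphi-\nu(\nabla\times b)\cdot(\nabla\times\varphi)\Big)dx\,d\tau .
\end{equation}
\end{lem}

\noindent{\bf Proof}: The mirror image of $v$ in the plane $x_2=0$ is $\widetilde v=b-v^\theta e_\theta$, and it is again a solution. We have $b=\frac12(v+\widetilde v)$ and $b\otimes b+S=\frac12(v\otimes v+\widetilde v\otimes\widetilde v)$. Averaging the two weak formulations gives \eqref{beq}. \Beweisende

For $L>0$ we define
\[
N_L(x)=\frac{\eta(|x|/L)}{4\pi|x|},\qquad m_L=\Delta N_L+\delta_0,\qquad b_L=m_L*b .
\]
Then $m_L=L^{-3}m_1(\cdot/L)$ with $m_1\in C_c^\infty(B(1))$ and $\int m_1\,dx=1$. Since $-\Delta b=\nabla\times\nabla\times b$, we have the local Biot-Savart law
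\begin{equation}\label{bs}
b(x)-b_L(x)=\int\nabla N_L(x-y)\times(\nabla\times b)(y)\,dy\qquad\text{if }B(x,L)\subset\Omega .
\end{equation}
Consequently, with all norms taken over $B(x,L)$,
\begin{align}
&|b(x)-b_L(x)|\le c\int_{B(x,L)}\frac{|\omega^\theta(y)|}{|x-y|^2}\,dy\le cL\|\omega^\theta\|_{L^\infty},\label{bs1}\\
&|b_L(x)|\le cL^{-3/2}\|b\|_{L^2},\qquad |\nabla b_L(x)|\le cL^{-1}\|b\|_{L^\infty}.\label{bs2}
\end{align}

The next lemma controls the variation of $b_L$ in time. The swirl is singular on the axis, so we cut the test field off there.

\begin{lem}\label{lem22}
Let $0<\delta\le L\le R$ and $B(x,R)\subset\Omega$. Assume that $|b|\le U$, $|\omega^\theta|\le W$ and $r|v^\theta|\le G$ in $B(x,R)\times[s,t]$. Then $h=b_L-b_R$ satisfies
\[
|h(x,t)-h(x,s)|\le\frac cL\Big\{\delta^2W+(t-s)\Big(U^2+\frac{G^2}{\delta^2}+\nu W\Big)\Big\}.
\]
\end{lem}

\noindent{\bf Proof}: Let $e$ be a unit vector. By \eqref{bs},
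\[
e\cdot h(x,\tau)=\int\Psi\cdot(\nabla\times b)(\tau)\,dy,\qquad \Psi(y)=e\times\nabla(N_R-N_L)(x-y).
\]
The field $\Psi$ belongs to $C_c^\infty(B(x,R))$, and $|\nabla^j\Psi(y)|\le c(L+|x-y|)^{-2-j}$ for $j\le2$. Put $\Psi_\delta=(1-\eta(r/\delta))\Psi$ and $\varphi=\nabla\times\Psi_\delta$. Since
\[
\int_{\{r<\delta\}}(L+|x-y|)^{-2}dy\le \frac{2\pi\delta^2}{L},
\]
we find $\|\Psi-\Psi_\delta\|_{L^1}\le c\delta^2/L$ and $\|\nabla\varphi\|_{L^1}\le c/L$. Hence $e\cdot h(x,\tau)$ differs from $\int b(\tau)\cdot\varphi\,dy$ by at most $c\delta^2W/L$. On the support of $\varphi$ we have $|S|\le4G^2/\delta^2$. The claim now follows from \eqref{beq}. \Beweisende

\section{Removing ancient flows without swirl}\label{sec3}

\begin{thm}\label{liouville}
Let $u\in C(\R^3\times(-\infty,-1])$ be bounded and divergence free, with
\begin{equation}\label{anc}
(-t)\|\nabla\times u(t)\|_{L^\infty}\le M\qquad\forall\,t\le-1 .
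\end{equation}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $u$ is axisymmetric without swirl and solves the Euler equations in $D=\{r>0\}$;
\item[(b)] $u$ is independent of $x_2$, $u_2=0$, and $u$ solves the Euler equations in $D=\R^3$.
\end{itemize}
Then $u$ depends on $t$ only.
\end{thm}

\noindent{\bf Proof}: {\it 1. The transport equation.} Set $w=\nabla\times u$. By elliptic regularity $u\in L^\infty(-\infty,-1;W^{1,2}_{loc}(\R^3))$. Let $n=e_\theta/r$ in case (a) and $n=e_2$ in case (b). In $D$ we have $\nabla\times n=0$ and $u\cdot n=0$, and $w$ is parallel to $n$. Put $\xi=w\cdot n$.

For $\phi\in C_c^\infty(D\times(-\infty,-1))$ we test the equations with $\nabla\times(\phi n)=\nabla\phi\times n$. We use $(u\cdot\nabla)u=w\times u+\frac12\nabla|u|^2$ together with $(u\times w)\cdot(\nabla\phi\times n)=\xi\,u\cdot\nabla\phi$. This gives
\[
\partial_t\xi+\nabla\cdot(\xi u)=0\qquad\text{in }D\times(-\infty,-1).
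\]
Fix $\lambda>0$. Choose $\Phi\in C^1(\R)$ with $0\le\Phi\le1$ that vanishes exactly on $[-\lambda,\lambda]$. The function $\xi$ is locally bounded in $D$, so by Lemma \ref{lemA1} the function $f=\Phi(\xi)$ satisfies
\begin{equation}\label{feq}
\partial_tf+\nabla\cdot(fu)=0
\end{equation}
in $D\times(-\infty,-1)$. In case (a), multiplying a test function by $1-\eta(r/\delta)$ produces an error $O(\delta)$, because $fu$ is bounded. Thus in both cases \eqref{feq} holds in $\R^3\times(-\infty,-1)$.

\medskip
{\it 2. The volume argument.} Let $A=\sup|u|$ and $R>0$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. The function $\phi(x,t)=\zeta(|x|+A(t+1)-R)$ satisfies $\partial_t\phi+u\cdot\nabla\phi\le0$. Hence for a.e. $s<t<-1$
\begin{equation}\label{cone}
\int_{B(R)}f(t)\,dx\le\int_{B(R+1+A|s|)}f(s)\,dx .
\end{equation}
In case (b), \eqref{anc} shows that $f(s)=0$ once $|s|>M/\lambda$. In case (a), it shows that $f(s)$ vanishes outside the tube $\{r\le M/(\lambda|s|)\}$. The right-hand side of \eqref{cone} is then at most
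\[
2\pi\Big(\frac{M}{\lambda|s|}\Big)^2(R+1+A|s|)\to0\qquad\text{as }s\to-\infty .
\]
So $f=0$ in both cases. As $\lambda$ was arbitrary, $w=0$. Therefore $u(t)$ is bounded and harmonic, hence constant in $x$, for a.e. $t$. By continuity this holds for every $t$. \Beweisende

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Choice of the scales}

We apply \eqref{bs1} and \eqref{bs2} with $L=\min\{d(x),|t|^{2/5}\}$. This gives $|b(x,t)|\le cM(|t|^{-3/5}+d(x)^{-3/2})$, and hence
\begin{equation}\label{crude}
Q(x,t):=d(x)^2|t|^{1/2}|b(x,t)|\le cM\big(d(x)^2|t|^{-1/10}+1\big).
\end{equation}
In particular, $Q$ is bounded on $\Omega\times[-1,T]$ for every $T<0$.

Suppose that the theorem fails for some $M$. Then for every $k\in\mathbb N$ there is a solution satisfying the hypotheses with $\sup Q>2k$. Its domain and viscosity may depend on $k$, which we do not indicate. We choose $T<0$ with $\sup_{\Omega\times[-1,T]}Q>2k$, and a point at which $Q$ exceeds half of this supremum. In this way we obtain $(x_k,t_k)$ with
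\begin{equation}\label{pick}
Q(x_k,t_k)\ge k,\qquad Q\le2Q(x_k,t_k)\quad\text{in }\Omega\times[-1,t_k].
\end{equation}
Set
\[
d_k=d(x_k),\qquad U_k=|b(x_k,t_k)|,\qquad \ell_k=U_k|t_k|,\qquad R_k=\frac{d_k}{4\ell_k}.
\]
For large $k$ the last term in \eqref{crude} can be absorbed, so that $k\le Q(x_k,t_k)\le 2cMd_k^2|t_k|^{-1/10}$. It follows that $t_k\to0$, that $\ell_k\le2cM|t_k|^{2/5}$, and that $d_k\ge|t_k|^{1/20}$. Using also $d_k\le1$ and $|t_k|\le 1$, we arrive at
\begin{equation}\label{scales}
R_k\to+\infty,\qquad U_k\ell_k\ge k^2,\qquad U_kd_k^{3/2}\ge k .
\end{equation}
After a rotation about the axis and a translation along it, we may assume that $x_k=(a_k\ell_k,0,0)$ with $a_k\ge0$.

\subsection{Blow-up argument}

We define
\[
u_k(y,t)=U_k^{-1}\,b(x_k+\ell_ky,|t_k|t),\qquad y\in B(2R_k),\quad -|t_k|^{-1}\le t\le-1 .
\]
This is the meridional part of a solution that is axisymmetric about the line $\Sigma_k=\{y_1=-a_k,\ y_2=0\}$. By \eqref{scales}, the viscosity of this solution is $\nu/(U_k\ell_k)\le k^{-2}$, and its swirl is bounded by $Mk^{-2}/\operatorname{dist}(y,\Sigma_k)$.

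We have $d\ge d_k/2$ on $B(x_k,d_k/2)$. Therefore \eqref{pick} and \eqref{rate} yield
\begin{equation}\label{uk}
|u_k(0,-1)|=1,\qquad |u_k(y,t)|\le8|t|^{-1/2},\qquad|\nabla\times u_k(y,t)|\le M|t|^{-1}.
\end{equation}
By \eqref{bs2} and \eqref{scales}, the mollification at the scale $R_k$ is small:
\[
|(u_k)_{R_k}|\le cMU_k^{-1}d_k^{-3/2}\le cM/k\qquad\text{in }B(R_k).
\]
Now we apply Lemma \ref{lem22} with $\delta=k^{-2}$ and $R=R_k$. For $y\in B(R_k)$ and $k^{-2}\le L\le R_k$ we get
\begin{equation}\label{mild}
|(u_k)_L(y,t)-(u_k)_L(y,s)|\le C\Big(\frac1k+\frac{|t-s|}{L}\Big).
\end{equation}
Together with \eqref{bs1} and \eqref{bs2} this gives, for $y,y'\in B(R_k)$ and the same $L$,
\[
|u_k(y,t)-u_k(y',s)|\le C\Big(\frac1k+L+\frac{|y-y'|+|t-s|}{L}\Big).
\]
By the Arzel\`a-Ascoli theorem, a subsequence of $\{u_k\}$ converges locally uniformly to a divergence free field $u\in C(\R^3\times(-\infty,-1])$. The limit satisfies \eqref{uk}, and \eqref{mild} becomes
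\begin{equation}\label{mild2}
|u_L(y,t)-u_L(y,s)|\le C|t-s|/L\qquad\forall\,L>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm1} completed}

Passing to a further subsequence, we may assume that $a_k\to a\in[0,+\infty]$.

Suppose first that $a<+\infty$. Then $u$ is axisymmetric without swirl about the line $\Sigma=\{y_1=-a,\ y_2=0\}$. The rescaled tensors $S$ tend to zero locally uniformly off $\Sigma$, and the viscosities tend to zero. By \eqref{beq}, $u$ solves the Euler equations off $\Sigma$. Up to a translation, we are in case (a) of Theorem \ref{liouville}.

Suppose next that $a=+\infty$. For each $h\in\R$, the rotations about $\Sigma_k$ by the angle $h/a_k$ converge locally uniformly to the translation by $he_2$. The azimuthal unit vectors converge to $e_2$. Hence $u$ is independent of $y_2$, and $u_2=0$. This time the rescaled tensors $S$ tend to zero locally uniformly in $\R^3$, so we are in case (b).

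In both cases Theorem \ref{liouville} shows that $u=u(t)$. Then $u_L=u$, and letting $L\to+\infty$ in \eqref{mild2} we see that $u$ is constant in time as well. Since $|u(t)|\le8|t|^{-1/2}$, this constant is zero. This contradicts $|u(0,-1)|=1$. \Beweisende

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec5}

In this section $v$ is a classical axisymmetric Euler flow. We recall some standard facts (see \cite{mb}). The energy $E=\|v(t)\|_{L^2}^2$ is constant for $t<0$. The pressure is $p=\mathcal R_i\mathcal R_j(v_iv_j)$, where $\mathcal R_i$ are the Riesz transforms and repeated indices are summed. For smooth bounded $\phi$ with bounded gradient,
\begin{equation}\label{lee}
\frac d{dt}\int|v|^2\phi\,dx=\int(|v|^2+2p)\,v\cdot\nabla\phi\,dx .
\end{equation}
The particle trajectory maps preserve the volume and the axis, and the coordinates $(r,z)$ of a particle move with speed $|b|$. Along trajectories off the axis, $\Gamma=rv^\theta$ and $\xi=\omega^\theta/r$ satisfy
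\begin{equation}\label{transport}
\frac{d\Gamma}{dt}=0,\qquad\frac{d\xi}{dt}=-\frac{2\Gamma\omega^r}{r^3}.
\end{equation}
In particular, \eqref{apriori} holds for some $M$. We write $G=\|\Gamma(-1)\|_{L^\infty}$. Since $\partial_r\Gamma=r\omega^z$,
\begin{equation}\label{Gamma}
|\Gamma|\le\min\{G,\tfrac12r^2\|\omega\|_{L^\infty}\},\qquad\text{and hence}\qquad |v^\theta|^2\le G\|\omega\|_{L^\infty}.
\end{equation}

\subsection{A weighted energy estimate}

Estimates of the following type, under a bound for the full velocity, are due to \cite{shv,ls}. We need a version in which the swirl does not enter the constant. For $0<\rho\le\frac12$ let
\[
\phi_\rho(x)=(1+|x|^2/\rho^2)^{-3/2}.
\]
We have $\int_{B(1)}\phi_\rho\,dx\le c\rho^3\log(1/\rho)$, and $\phi_\rho\le\rho^3$ outside $B(1)$. Thus for every field $f$
\begin{equation}\label{triv}
\int|f|^2\phi_\rho\,dx\le c\rho^3\log(1/\rho)\|f\|_{L^\infty}^2+\rho^3\|f\|_{L^2}^2 .
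\end{equation}

\begin{lem}\label{lem51}
Let $0<\kappa\le\frac12$, $U=\|b(t)\|_{L^\infty}$ and $W=\|\omega^\theta(t)\|_{L^\infty}$. Then
\[
\Big|\frac d{dt}\int|v|^2\phi_\rho\,dx\Big|\le \frac{c_\kappa}{\rho}\big(U+U^{1-\kappa}(\rho W)^\kappa\big)\int|v|^2\phi_\rho\,dx .
\]
\end{lem}

\noindent{\bf Proof}: By \eqref{bs1} and \eqref{bs2}, $|b(x)-b(y)|\le c(LW+U|x-y|/L)$ for every $L>0$. Therefore
\[
|b(x)-b(y)|\le c\min\{U,(UW|x-y|)^{1/2}\}\le cU^{1-\kappa}(W|x-y|)^\kappa .
\]
Since $\phi_\rho$ is axisymmetric, $g:=v\cdot\nabla\phi_\rho=b\cdot\nabla\phi_\rho$. The function $g(\rho\,\cdot)$ satisfies the hypothesis of Lemma \ref{lemA2} with $A=c\rho^{-1}(U+U^{1-\kappa}(\rho W)^\kappa)$. Hence $|g|+|\mathcal R_i\mathcal R_jg|\le c_\kappa A\phi_\rho$. It remains to observe that the right-hand side of \eqref{lee} equals $\int(|v|^2g+2v_iv_j\mathcal R_i\mathcal R_jg)\,dx$. \Beweisende

\subsection{Proof of Theorem \ref{thm2}\,(i)}

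By Theorem \ref{thm1}, $\|b(t)\|_{L^\infty}\le C|t|^{-1/2}$. Let $0<\rho\le\frac12$ and $I=(-2\rho^2,-\rho^2)$. For $\kappa=\frac12$ the coefficient in Lemma \ref{lem51} is at most $C(\rho^{-1}|t|^{-1/2}+\rho^{-1/2}|t|^{-3/4})$. Its integral over $(-2\rho^2,0)$ is bounded independently of $\rho$. By Gronwall's lemma,
\begin{equation}\label{avg}
\sigma_0(B(\rho))\le\frac{C}{\rho^2}\int_I\int|v|^2\phi_\rho\,dx\,dt .
\end{equation}
For $t\in I$ we use \eqref{triv} for $b$, and $|v^\theta|\le G/r$ for the swirl outside a thin tube. This gives
\begin{equation}\label{outer}
\int|b|^2\phi_\rho\,dx+\int_{\{r>\rho^2\}}(v^\theta)^2\phi_\rho\,dx\le C\rho\log\frac1\rho+cG^2\rho\int_{\rho^2}^\infty\frac{dr}{r(1+r^2/\rho^2)}\le C\rho\log\frac1\rho .
\end{equation}

We have no pointwise information on the swirl in the tube $\{r<\rho^2\}$. We estimate it through the centrifugal force that it exerts on $b$. Let
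\[
h(z)=\frac{z}{\sqrt{1+z^2}},\qquad\chi(z)=\rho\big(h(z/\rho)-h(z)\big),\qquad\delta=2\rho^2 .
\]
Then $\|\chi\|_{L^1}+\|\chi'\|_{L^1}\le c\rho$, $\|\chi''\|_{L^1}\le c$, and $\chi'(z)\ge\phi_\rho(x)-\rho$. Consider the smooth divergence free field
\[
\varphi=-\nabla\times\big(r\eta(r/\delta)\chi(z)e_\theta\big)=r\eta(r/\delta)\chi'(z)\,e_r-\Big(2\eta(r/\delta)+\frac r\delta\eta'(r/\delta)\Big)\chi(z)\,e_z .
\]
It satisfies
\[
\|\varphi\|_{L^1}\le c\rho^5,\qquad\|\nabla\varphi\|_{L^1}\le c\rho^3,\qquad S:\nabla\varphi=(v^\theta)^2\eta(r/\delta)\chi'(z).
\]
Truncating $\chi$ at infinity, we see that $\varphi$ is admissible in \eqref{beq}. Since $|b|\le C/\rho$ on $\overline I$, we obtain
\[
\int_I\int(v^\theta)^2\eta(r/\delta)\chi'(z)\,dx\,dt\le C\rho^{-1}\|\varphi\|_{L^1}+C\|\nabla\varphi\|_{L^1}\le C\rho^3 .
\]
Consequently
\begin{equation}\label{inner}
\int_I\int_{\{r<\rho^2\}}(v^\theta)^2\phi_\rho\,dx\,dt\le C\rho^3+E\rho^3 .
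\end{equation}
Inserting \eqref{outer} and \eqref{inner} into \eqref{avg}, we get \eqref{frost} for $x=0$ and $\rho\le\frac12$. By translation it holds for all $x$ on the axis. For $\rho>\frac12$ it follows from $\sigma_0(\R^3)\le E$.

Finally, let $x$ be arbitrary, let $\bar x$ be its projection onto the axis, and let $R=|x-\bar x|+\rho$. The ball $B(\bar x,R)$ contains at least $cR/\rho$ disjoint rotated copies of $B(x,\rho)$. As $\sigma_0$ is invariant under rotations, $\sigma_0(B(x,\rho))\le C\rho\log(2+1/R)\le C\rho\log(2+1/\rho)$. The statement on the Hausdorff dimension follows by covering. \Beweisende

\subsection{The velocity at Type II rates}

A blow-up argument is no longer available under \eqref{typeII}. We replace it by an estimate of the amount of $\xi$ that the swirl can produce.

\begin{lem}\label{lem52}
Assume \eqref{typeII}, and set $\vartheta=\frac52\beta-2\in(\frac12,\frac35)$. Then $\|v(t)\|_{L^\infty}\le C|t|^{-\vartheta}$.
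\end{lem}

\noindent{\bf Proof}: For the swirl this follows from \eqref{Gamma}, since $\beta/2\le\vartheta$. Let $U(t)=\|b(t)\|_{L^\infty}$. By \eqref{bs1} and \eqref{bs2} with $L=|t|^{2\beta/5}$ we have $U(t)\le C|t|^{-3\beta/5}$. Fix $T<0$ and put
\[
K=1+\sup_{-1\le t\le T}|t|^\vartheta U(t)<+\infty .
\]
The constants below do not depend on $T$ or $K$. For $-1\le s<t\le T$ we have
\[
D(s,t):=\int_s^tU\,d\tau\le C\min\{1,K|s|^{1-\vartheta}\}.
\]

Let $\mathcal T(x,L)$ be the solid obtained by rotating $B(x,L)$ about the axis. A particle that lies in $\mathcal T(x,L)$ at time $t$ was in $\mathcal T(x,L+D(s,t))$ at time $s$. By \eqref{Gamma}, the right-hand side of the equation for $\xi$ satisfies, for all $z_0\in\R$ and $H>0$,
\[
\int_{\{|z-z_0|<H\}}\frac{2|\Gamma||\omega^r|}{r^3}\,dx\le cH\int_0^\infty\min\Big\{\|\omega\|_{L^\infty}^2,\frac{G\|\omega\|_{L^\infty}}{r^2}\Big\}dr\le cHG^{1/2}\|\omega\|_{L^\infty}^{3/2}.
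\]
Moreover, $\int_{\mathcal T(x,H)}|\xi(-1)|\,dy\le cH^2\|\omega(-1)\|_{L^\infty}$. We integrate \eqref{transport} along the trajectories and use that they preserve the volume. For $L\le1$ this yields
\begin{equation}\label{circ}
\begin{aligned}
\int_{\mathcal T(x,L)}|\xi(t)|\,dy&\le C+C\int_{-1}^t|s|^{-\frac32\beta}\big(L+K|s|^{1-\vartheta}\big)ds\\
&\le CL|t|^{1-\frac32\beta}+CK|t|^{4-4\beta}.
\end{aligned}
\end{equation}

Every circle about the axis meets $B(x,L)$ in an arc of length at most $2\pi L$. Hence
\[
\int_{B(x,L)}|\omega^\theta|\,dy\le L\int_{\mathcal T(x,L)}|\xi|\,dy .
\]
Let $\ell>0$. We apply \eqref{bs1} and \eqref{bs2} at the unit scale. In $B(x,\ell)$ we use \eqref{typeII}, and in the remaining dyadic shells we use \eqref{circ}. The result is
\[
U(t)\le C\Big(1+\ell|t|^{-\beta}+|t|^{1-\frac32\beta}\log(2+1/\ell)+\frac K\ell|t|^{4-4\beta}\Big).
\]
Choose $\ell=\Lambda|t|^{2-\frac32\beta}$ with $\Lambda\ge1$. Since $\beta>1$, we get $|t|^\vartheta U(t)\le C\Lambda+CK/\Lambda$ for all $t\le T$. For $\Lambda$ sufficiently large this gives $K\le C$. Letting $T\to0^-$ completes the proof. \Beweisende

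\subsection{Proof of Theorem \ref{thm3} completed}

{\it 1. Existence of the limits.} By the equations, $\partial_tv$ is bounded in $H^{-3}(\R^3)$. So $v(t)$ has a weak limit $v(0)$ in $L^2$. From \eqref{lee} and $\|p\|_{L^2}\le c\|v\|_{L^\infty}\|v\|_{L^2}$ we get
\begin{equation}\label{flux}
\Big|\int(|v(t)|^2-|v(s)|^2)\phi\,dx\Big|\le cE\|\nabla\phi\|_{L^\infty}\int_s^t\|v\|_{L^\infty}d\tau .
\end{equation}
By Lemma \ref{lem52}, $\|v\|_{L^\infty}$ is integrable on $(-1,0)$. Taking $\phi=1-\eta(|x|/R)$ with $R$ large, we see that the measures $|v(t)|^2dx$ are tight. By \eqref{flux} they converge, against all bounded continuous functions, to a single measure $\sigma_0$ of mass $E$.

\medskip
{\it 2. Strong convergence off the axis.} Given $\delta>0$, choose $t_\delta$ with $\int_{t_\delta}^0\|b\|_{L^\infty}d\tau<\delta/2$. A particle with $r\ge\delta$ at a time $t\ge t_\delta$ had $r\ge\delta/2$ throughout $[t_\delta,t]$. By \eqref{transport} and \eqref{typeII}, for every compact set $F\subset\{r>0\}$,
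\begin{equation}\label{off}
\|\omega^\theta(t)\|_{L^\infty(F)}\le C_F|t|^{1-\beta}.
\end{equation}

By \eqref{beq}, $\partial_tb=-\mathbb P\,\nabla\cdot(b\otimes b+S)$, where $\mathbb P$ is the Helmholtz projection. Taking Fourier transforms we find $|\partial_tb_L|\le cEL^{-4}$. We combine this with \eqref{bs1} and \eqref{off} for $L=|s|^{1/5}$. For $s$ near $0$ and $s\le t\le s/2$ we obtain
\[
\|b(t)-b(s)\|_{L^\infty(F)}\le C_F|s|^{\frac65-\beta}.
\]
Summing over dyadic time intervals, we conclude that $b(t)$ converges uniformly on $F$.

By \eqref{off} and elliptic regularity, $b\in L^1(-1,0;W^{1,2}_{loc}(\{r>0\}))$. For $t>0$ we set $b=0$ and $\Gamma(t)=\Gamma(0):=rv^\theta(0)$. Then $\Gamma$ is bounded and weakly continuous in time, so it solves $\partial_t\Gamma+\nabla\cdot(\Gamma b)=0$ in $\{r>0\}\times(-1,1)$. By Lemma \ref{lemA1} the same equation holds for $\Gamma^2$. Hence, for $\phi\in C_c^\infty(\{r>0\})$, the function $t\mapsto\int\Gamma(t)^2\phi\,dx$ has no jump at $t=0$. Together with the weak convergence, this shows that $\Gamma(t)\to\Gamma(0)$ in $L^2(F)$.

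Thus $v(t)\to v(0)$ in $L^2_{loc}(\{r>0\})$. It follows that $\sigma_0=|v(0)|^2dx+\mu$, where $\mu$ is the restriction of $\sigma_0$ to the axis.

\medskip
{\it 3. The dimension of $\mu$.} Let $\kappa>0$ be so small that $\vartheta'=(1-\kappa)\vartheta+\kappa\beta<1$. By Lemma \ref{lem52}, the coefficient in Lemma \ref{lem51} is at most $C\rho^{-1}|t|^{-\vartheta'}$. For $s=-\rho^{1/(1-\vartheta')}$ its integral over $(s,0)$ is bounded independently of $\rho$. Gronwall's lemma and \eqref{triv} give
\[
\sigma_0(B(\rho))\le C\int|v(s)|^2\phi_\rho\,dx\le C\rho^{3-\frac{2\vartheta}{1-\vartheta'}}\log\frac1\rho\qquad\text{for }\rho\le\tfrac12 .
\]
The same bound holds for all balls centered on the axis. As $\kappa\to0$ the exponent tends to $3-\frac{2\vartheta}{1-\vartheta}=d_\beta$. By covering, $\mu$ vanishes on sets of Hausdorff dimension less than $d_\beta$. Finally, $\mu$ vanishes near every point at which $v$ stays bounded, and this gives the last assertion. \Beweisende

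\subsection{Proof of Theorem \ref{thm2}\,(ii)}

Assume that $\|\omega(t)\|_{L^\infty}\le M/|t|$. By Theorem \ref{thm1} and \eqref{Gamma},
\begin{equation}\label{half}
\|v(t)\|_{L^\infty}\le C_0|t|^{-1/2}.
\end{equation}
Theorem \ref{thm3} applies as well. It therefore suffices to prove $\mu=0$, because then $\|v(0)\|_{L^2}^2=E$ and the weak convergence is strong.

For $\Lambda\ge1$ we consider the tubes
\[
Z(\Lambda,t)=\{r<\Lambda|t|^{1/2},\ |z|<\Lambda\}.
\]
By \eqref{half}, a particle that lies in $Z(\Lambda,t)$ at time $t$ was in $Z(\Lambda+2C_0,s)$ at every earlier time $s$. At all later times it stays in $\{r\le R\}$, where $R=(\Lambda+2C_0)|t|^{1/2}$. Below, $o(\cdot)$ refers to $t\to0^-$ with the other parameters fixed.

\medskip
{\it 1. The swirl.} Since $\Gamma$ is transported,
\[
\int_{Z(\Lambda,t)}\Gamma(t)^2dx\le\limsup_{\tau\to0^-}\int_{\{r\le R\}}r^2|v(\tau)|^2dx\le R^2\sigma_0(\{0<r\le R\})=o(|t|).
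\]
Let $\epsilon>0$. We use \eqref{Gamma} where $r<\epsilon|t|^{1/2}$, and the Cauchy-Schwarz inequality in the rest of the tube. This gives
\[
J_\Lambda(t):=\int_{Z(\Lambda,t)}\frac{|\Gamma(t)|}{r^3}\,dx\le cM\Lambda\epsilon|t|^{-1/2}+\epsilon^{-3}o(|t|^{-1/2}).
\]
Hence $J_\Lambda(t)=o(|t|^{-1/2})$ for every $\Lambda$. In particular,
\begin{equation}\label{sw}
\int_{Z(\Lambda,t)}(v^\theta(t))^2dx\le G\Lambda|t|^{1/2}J_\Lambda(t)\to0 .
\end{equation}

{\it 2. The meridional velocity.} Integrating \eqref{transport} along the trajectories, we find for every $\Lambda$
\begin{equation}\label{xi}
\int_{Z(\Lambda,t)}|\xi(t)|\,dx\le C_\Lambda+2M\int_{-1}^t\frac{J_{\Lambda+2C_0}(s)}{|s|}\,ds=o(|t|^{-1/2}).
\end{equation}
Let $\Lambda'\ge\Lambda$ and $L=\Lambda'|t|^{1/2}$. By \eqref{bs1} and \eqref{xi},
\[
\int_{Z(\Lambda,t)}|b-b_L|\,dx\le cL\int_{Z(2\Lambda',t)}|\omega^\theta|\,dx\le cL^2\int_{Z(2\Lambda',t)}|\xi|\,dx=o(|t|^{1/2}).
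\]
Together with \eqref{half} this shows that $\int_{Z(\Lambda,t)}|b-b_L|^2dx\to0$. On the other hand, $|b_L|^2\le c|m_L|*|b|^2$. The tube meets a ball of radius $L$ in a set of volume at most $c\Lambda^2|t|L$, so
\[
\int_{Z(\Lambda,t)}|b_L|^2dx\le cE(\Lambda/\Lambda')^2 .
\]
Letting first $t\to0^-$ and then $\Lambda'\to+\infty$, and adding \eqref{sw}, we arrive at
\begin{equation}\label{tube}
\lim_{t\to0^-}\int_{Z(\Lambda,t)}|v(t)|^2dx=0\qquad\forall\,\Lambda\ge1 .
\end{equation}

{\it 3. Conclusion.} We apply \eqref{flux} between the times $t$ and $0$ with $\phi=\eta\big(r/(\Lambda|t|^{1/2})\big)\eta(z/\Lambda)$. By \eqref{half},
\[
\mu(\{|z|\le\Lambda/2\})\le\int\phi\,d\sigma_0\le\int_{Z(\Lambda,t)}|v(t)|^2dx+\frac{cEC_0}{\Lambda}.
\]
We let $t\to0^-$, use \eqref{tube}, and then let $\Lambda\to+\infty$. This proves $\mu=0$. \Beweisende

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{sec6}

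\noindent{\bf Proof of Corollary \ref{cor1}}: Fix $t<0$ and $x$ off the axis. For small $\lambda$, the distance of $x_0+\lambda x$ from the axis is at least a fixed multiple of $\lambda$. By \eqref{main} and \eqref{apriori}, with $C$ depending also on $x_0$, $x$ and $t$,
\[
\lambda^\alpha|v(x_0+\lambda x,\lambda^{\alpha+1}t)|\le C\big(\lambda^{\frac{\alpha-1}2}+\lambda^{\alpha-1}\big)\to0 .
\]
For a discretely self-similar solution and $x_0=0$, the left-hand side equals $|v(x,t)|$ along a sequence $\lambda\to0$. Hence $v=0$ off the axis, and everywhere by continuity. \Beweisende

\noindent{\bf Proof of Corollary \ref{cor2}}: The set of singular points at $t=0$ is invariant under rotations about the axis, and by \cite{ckn} it has one-dimensional Hausdorff measure zero. So it lies on the axis.

For a point $x_0\in\Omega$ on the axis we use the following theorem of Seregin and \v Sver\'ak \cite[Theorem 1.1]{ss}. Let $v\in L^3$ be an axisymmetric weak solution of the Navier-Stokes equations with pressure $p\in L^{3/2}$ in a parabolic cylinder with top center $(x_0,0)$. If $\sqrt{-t}\,|b|$ is bounded in this cylinder, then $(x_0,0)$ is a regular point. A suitable weak solution has the required integrability, and the bound on $b$ is \eqref{main}. \Beweisende

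\appendix
\section{Two auxiliary lemmas}

The first lemma is the renormalization property of DiPerna and Lions \cite[Section II.1]{dl}. Its proof is by mollification and is local.

\begin{lem}\label{lemA1}
Let $D\subset\R^3$ be open and $I$ an open interval. Let $u\in L^1_{loc}(I;W^{1,1}_{loc}(D))$ be divergence free, and let $f\in L^\infty_{loc}(D\times I)$ solve $\partial_tf+\nabla\cdot(fu)=0$ in the sense of distributions. Then $\Phi(f)$ solves the same equation for every $\Phi\in C^1(\R)$.
\end{lem}

\begin{lem}\label{lemA2}
Let $0<\kappa<1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Assume that for all $x,y\in\R^3$ with $|x-y|\le1$
\[
|g(x)|\le A\langle x\rangle^{-4},\qquad|g(x)-g(y)|\le A\langle x\rangle^{-4}|x-y|^\kappa .
\]
Then $|\mathcal R_i\mathcal R_jg(x)|\le c_\kappa A\langle x\rangle^{-3}$.
\end{lem}

\noindent{\bf Proof}: Up to a multiple of $g(x)$, $\mathcal R_i\mathcal R_jg(x)$ is a principal value integral whose kernel is $O(|x-y|^{-3})$ and has mean zero on spheres. By the H\"older condition, the region $|x-y|\le1$ contributes at most $c_\kappa A\langle x\rangle^{-4}$. In the region $1<|x-y|\le\langle x\rangle/2$ we have $\langle y\rangle\ge\langle x\rangle/2$, and its contribution is at most $cA\langle x\rangle^{-4}\log\langle x\rangle$. The remaining region contributes at most $c\langle x\rangle^{-3}\|g\|_{L^1}\le cA\langle x\rangle^{-3}$. \Beweisende

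\end{document}
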